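\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cD}{\mathcal D}
\newcommand{\bX}{\mathbf X}
\newcommand{\ppp}{\mathbf\Phi}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal Bounds for Navigating a Random\\ Delaunay Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of the worst query for the \emph{cone walk} of Broutin,
Devillers and Hemsley on the Delaunay triangulation of $n$ uniform points in a
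planar convex domain, scaled to have area $n$. No smoothness is assumed. With
high probability, for all start points $z$ and queries $q$ at once, the walk
accesses $O(\|zq\|+\log n)$ sites and can be implemented to run in time of the
same order. Each step stays within $O(\log n/\log\log n)$ hops of its start,
and the simple path that the walk generates has length
$O(\|zq\|+\log^{3/2}n/\log\log n)$. We show that each of these bounds is tight.
This proves one conjecture of Broutin, Devillers and Hemsley and disproves
another. We also obtain the bound $O(\|zq\|+\log n)$ for the greedy, compass and
visibility walks, including queries at the border of the domain.
\end{abstract}

\section{Introduction}

A standard way to locate a point $q$ in a triangulation is to start from a known
vertex $z$ and move between adjacent vertices or triangles until $q$ is reached.
Geometric routing in a network works in the same way. If the vertices are random
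and have unit density, a typical query should cost about the Euclidean distance
$\|zq\|$. The worst query costs more, since it can be placed where the sample is
unusually dense or sparse, or along the border, where Delaunay edges are very
long. In this paper we find the order of this extra cost.

\subsection{Definitions}

Let $\cD$ be a compact convex subset of the plane of area $1$, and let
$\cD_n=\sqrt n\,\cD$. The \emph{sites} are a set $\bX_n$ of $n$ independent
uniform points of $\cD_n$. Adjacency, degrees and hops refer to their Delaunay
triangulation. A statement involving constants $c,C>0$ holds \emph{with
overwhelming probability} (w.o.p.) if, for every $a>0$, the constants can be
chosen in terms of $a$ and $\cD$ so that it fails with probability at most
$n^{-a}$ for all large $n$. Constants may change from line to line.

Cone walk proceeds in \emph{steps}, each of which reads the adjacency lists of
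some sites; Section~\ref{sec:algo} gives the details. For the walk from a site
$z$ to a point $q\in\cD_n$, we write
\begin{itemize}
\item $\kappa(z,q)$ for the number of steps;
\item $N(z,q)$ for the number of sites accessed, counted with multiplicity;
\item $M(z,q)$ for the largest number of hops between the start of a step and a
site accessed during that step;
\item $\Lambda(z,q)$ for the Euclidean length of the path produced by the rule
\textsc{Simple-Path};
\item $T(z,q)$ for the running time, with unit-cost operations on real numbers.
\end{itemize}
A routing rule is \emph{competitive} if, on every input, the length of its path
is at most a constant times $\|zq\|$.

A \emph{monotone walk} towards $q$ is a path of the triangulation along which
the distance to $q$ strictly decreases. Greedy routing produces such a path, and
so does compass routing when $q$ is a site \cite{KSU}. A \emph{visibility walk}
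towards $q$ is a sequence of triangles in which each shares an edge with the
next, and $q$ lies strictly on the same side of that edge as the next triangle.
We write $t(\tau,q)$ for the length of a tangent from $q$ to the circumcircle of
a triangle $\tau$, and put $t(\tau,q)=0$ if $q$ is in the circumdisc.

\subsection{Previous results}

\paragraph{Cone walk.}
Broutin, Devillers and Hemsley \cite{BDH} introduced cone walk and analysed it
for smooth $\cD$. They showed that, with probability at least $1-1/n$, for all
$z$ and $q$,
\begin{gather*}
N,\ \Lambda=O\big(\|zq\|+(1+\sqrt{\|zq\|})\log^6n\big),\qquad
M\le\log^{3+\xi}n,\\
T=O\big(\|zq\|\log\log n+(1+\sqrt{\|zq\|})\log^6n\big),
\end{gather*}
for any fixed $\xi>0$. We know of no later improvement. They conjectured that
the factor $\log\log n$ can be removed from the running time, and that
\textsc{Simple-Path} is competitive \cite[Sections 3.4 and 2.2]{BDH}. Their
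treatment of the border uses a bound of $\log^{2+\xi}n$ on the maximum degree.

\paragraph{Other walks.}
See \cite{DPT} for the walks used in point location. The expected cost of the
straight walk is linear in the distance \cite{DLM}, and the worst line crosses
$\Theta(\sqrt n)$ edges \cite{BoDe}. Devillers and Hemsley \cite{DH} used
percolation to prove linear bounds for the greedy, compass and visibility walks.
Their result holds for all sufficiently distant pairs of vertices in a window of
area $n$. It concerns a Poisson process on the whole plane, so there is no
border.

\paragraph{Lattice animals.}
Union bounds over connected sets of grid cells are a classical tool
\cite{CGGK}. They have been applied to Poisson Delaunay triangulations in
\cite{PR,DH,CD}. In particular, Pimentel and Rossignol \cite{PR} give stretched
exponential tails for the sum of the degrees over a connected set of vertices,
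again without a border.

\subsection{Contributions}

In all the theorems, $\cD$ is an arbitrary compact convex set of area $1$. The
first one bounds the neighbourhood that a step needs to see.

\begin{theorem}\label{thm:local}
W.o.p., $M(z,q)\le C\log n/\log\log n$ for all $z\in\bX_n$ and $q\in\cD_n$.
\end{theorem}

Our main result concerns the size of the walk. Note that $N$ also bounds the
number of edges of the path.

\begin{theorem}\label{thm:main}
W.o.p., for all $z\in\bX_n$ and $q\in\cD_n$,
\begin{gather*}
c\|zq\|-C\log n\le\kappa(z,q)\le N(z,q)\le C(\|zq\|+\log n),\\
\Lambda(z,q)\le C\Big(\|zq\|+\frac{\log^{3/2}n}{\log\log n}\Big).
\end{gather*}
\end{theorem}

The next theorem proves the conjecture of \cite{BDH} on the running time.

\begin{theorem}\label{thm:time}
W.o.p., the following hold for all $z\in\bX_n$ and $q\in\cD_n$.
\begin{enumerate}
\item[(i)] With a Fibonacci heap as priority queue,
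$T(z,q)\le C(\|zq\|+\log n\log\log n)$.
\item[(ii)] With the bucket queue of Section~\ref{sec:time}, which rounds real
numbers to integers, $T(z,q)\le C(\|zq\|+\log n)$.
\end{enumerate}
In both cases $\e[\sup_{z,q}T(z,q)]=\Theta(\sqrt n)$.
\end{theorem}

The same tools apply to the walks used in practice.

\begin{theorem}\label{thm:other}
W.o.p., the following hold for all $q\in\cD_n$.
\begin{enumerate}
\item[(i)] The degrees of the vertices of any monotone walk from a site $z$
towards $q$ sum to at most $C(\|zq\|+\log n)$.
\item[(ii)] Any visibility walk from a triangle $\tau$ towards $q$ has at most
$C(\min\{t(\tau,q),\sqrt n\}+\log n)$ triangles.
\end{enumerate}
\end{theorem}

If $\tau$ has $z$ as a vertex and contains an initial piece of the segment $zq$,
then $t(\tau,q)\le\|zq\|$, so (ii) gives $O(\|zq\|+\log n)$. Finally, the
additive terms in Theorems~\ref{thm:local}, \ref{thm:main}, \ref{thm:time}(ii)
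and~\ref{thm:other} cannot be reduced.

\begin{theorem}\label{thm:lower}
For every $\lambda\ge1$ there is $c>0$ such that, for large $n$, each of the
following holds with probability at least $1-\exp(-n^{1/3})$.
\begin{enumerate}
\item[(i)] There are $z,q$ with $\kappa(z,q)\ge\lambda\|zq\|+c\log n$, a
monotone walk from $z$ towards $q$ with at least $\lambda\|zq\|+c\log n$ edges,
and a visibility walk from some $\tau$ with at least $\lambda t(\tau,q)+c\log n$
triangles.
\item[(ii)] There are sites $z,q$ with $\|zq\|\le8$ such that both $M(z,q)$ and
the number of hops from $z$ to $q$ are at least $c\log n/\log\log n$.
\item[(iii)] There are $z,q$ with $\|zq\|\le\sqrt{\log n}$ and
$\Lambda(z,q)\ge c\log^{3/2}n/\log\log n$.
\end{enumerate}
In particular, \textsc{Simple-Path} is not competitive.
\end{theorem}

\begin{remark}
We do not know whether the bound of Theorem~\ref{thm:time}(ii) can be reached
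without rounding, and we make no claim about higher dimensions.
\end{remark}

\subsection{Layout of the paper}

Section~\ref{sec:algo} recalls the algorithm and its geometry.
Section~\ref{sec:poisson} proves estimates on the sites that do not mention any
walk, and so apply to all queries at once. The main one is
Proposition~\ref{pro:around}, which handles the border. We deduce
Theorems~\ref{thm:local}--\ref{thm:time} in Section~\ref{sec:cone} and
Theorem~\ref{thm:other} in Section~\ref{sec:other}. The lower bounds are proved
in Section~\ref{sec:lower}.

\section{Algorithm and geometric properties}\label{sec:algo}

Almost surely, no three sites are collinear and no four are cocircular. A disc
is \emph{empty} if its interior contains no site. Two sites are adjacent exactly
when they lie on the boundary of a common empty disc. We write $B(p,r)$ for the
closed disc with centre $p$ and radius $r$.

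\subsection{The cone walk algorithm}

We describe one step of the algorithm of \cite{BDH}, from a site $z\ne q$. Let
$u$ be the unit vector from $z$ towards $q$. The \emph{key} of a point $y$ is
\[
r(y)=\frac{\|zy\|^2}{2(y-z)\cdot u}\qquad\text{if }(y-z)\cdot u>0.
\]
We put $r(z)=0$, and give all other points key $\infty$. Thus the points of key
at most $r$ form the disc $B(z+ru,r)$. The \emph{cone} consists of the points
$y\ne z$ such that $y-z$ makes an angle at most $\pi/8$ with $u$. The
\emph{stopper} is the point of smallest key among $q$ and the sites in the cone.
Ties are broken arbitrarily. Its key $R$ is at most $r(q)=\|zq\|/2$, and
$B(z+Ru,R)$ is the \emph{search disc}. The next step starts from the stopper,
and the walk ends when the stopper is $q$.

To \emph{visit} a site is to read its adjacency list. Each entry read counts as
one \emph{access}. The step first visits $z$. It keeps a queue of candidates,
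consisting of $q$ and of the sites other than $z$ that have been read, and it
repeatedly removes the candidate of smallest key. If this candidate is in the
cone, it is the stopper. Otherwise it is visited.

The rule \textsc{Simple-Path} gives each site a \emph{predecessor}, the site in
whose list it was first read during the step. It joins the stopper to $z$ by
following predecessors. In the last step, it joins one of the visited sites to
$z$ in this way.

\subsection{Geometric properties}

The first lemma is from \cite{BDH}.

\begin{lemma}\label{lem:descend}
Every site $y\neq z$ of finite key has a neighbour of strictly smaller key.
\end{lemma}
\begin{proof}
If the disc $B(z+r(y)u,r(y))$ is empty, then $z$ is a neighbour of $y$.
Otherwise, shrink this disc homothetically towards $y$ until it becomes empty.
The last site to leave its interior is the required neighbour.
\end{proof}

Hence sites are removed from the queue in order of their keys, and the step
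finds the stopper. Also, the predecessor of a site is its neighbour of smallest
key.

Let $Z_0=z,Z_1,\dots,Z_\kappa=q$ be the start point and the successive stoppers.
Put $L_i=\|Z_iq\|$ and $L=L_0$. Let $p_i$ and $R_i$ be the centre and radius of
the search disc of step $i$, which starts at $Z_i$.

\begin{lemma}[Progress lemma]\label{lem:progress}
\leavevmode
\begin{enumerate}
\item[(i)] $L_{i+1}\le L_i-\frac65R_i$, and hence $\sum_iR_i\le L$.
\item[(ii)] A site $w$ visited in step $i$ has $L_{i+1}<\|wq\|\le L_i$. So no
site is visited twice.
\item[(iii)] A point $w$ outside the cone of step $i$, of key at most
$\min\{R_i+1,L_i/2\}$, has $L_{i+1}-2\le\|wq\|\le L_i$.
\item[(iv)] The discs $B(p_i,R_i/5)$ are empty and have disjoint interiors.
Their centres lie in $\cD_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point $w$ of key $r\le L_i/2$ at angle $\varphi$ from the axis has
$\|Z_iw\|=2r\cos\varphi$. Therefore
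\[
\|wq\|^2=L_i^2-4r(L_i-r)\cos^2\varphi .
\]
Let $F(r)$ be the value of $\|wq\|$ for $\varphi=\pi/8$. It decreases on
$[0,L_i/2]$ from $L_i$ to $L_i\sin\frac\pi8$. It is the distance from $q$ to a
point moving along a line at constant speed less than $2$, so it is convex and
$2$-Lipschitz. Thus
\[
L_{i+1}\le F(R_i)\le L_i-2(1-\sin\tfrac\pi8)R_i\le L_i-\tfrac65R_i .
\]
A point $w\ne Z_i$ of key $r\le L_i/2$ outside the cone has
$F(r)<\|wq\|\le L_i$. This gives (ii) and (iii).

Since $\frac15<\sin\frac\pi8$, the disc in (iv) lies in the cone and in the
interior of the search disc, so it is empty. Its centre is on the segment
$Z_iq$, at distance $L_i-R_i$ from $q$. By (i), the distances from its interior
points to $q$ lie in $(L_{i+1},L_i)$. These intervals are disjoint.
\end{proof}

\section{Poisson Delaunay in a convex domain}\label{sec:poisson}

From now on the sites form a Poisson process $\ppp$ of intensity $1$ in $\cD_n$.
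Given $|\ppp|=n$, it is distributed as $\bX_n$, and
$\p(|\ppp|=n)\ge1/(e\sqrt n)$. Passing to $\bX_n$ therefore multiplies failure
probabilities by at most $e\sqrt n$, which affects none of our statements.

\subsection{Preliminaries}

An \emph{$s$-cell} is a closed square of the grid $s\mathbb Z^2$ that meets
$\cD_n$, and a \emph{cell} is a $1$-cell. An \emph{animal} is a set of $s$-cells
with connected union. A walk around a spanning tree shows that there are at most
$Cn\,64^m$ animals of size $m$. For an $s$-cell $Q$, let $Q'$ and $Q''$ be the
$3\times3$ and $5\times5$ blocks of grid squares centred on $Q$. The cells met
by a connected set $A\subseteq\cD_n$ form an animal, whose size we denote by
$m(A)$.

\begin{lemma}\label{lem:animal}
Fix $s\ge1$. For each $s$-cell $Q$, let $W_Q\ge0$ be determined by
$\ppp\cap Q''$ and satisfy $\e\,e^{25W_Q}\le2$. Then w.o.p., for every $m$ and
every animal of size $m$, the sum of the $W_Q$ over the animal is at most
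$5m+C\log n$.
\end{lemma}
\begin{proof}
The $W_Q$ split into $25$ classes of independent variables. By H\"older's
inequality, $\e\exp(\sum W_Q)\le2^{m/25}$ for a fixed animal. The probability
that some animal violates the bound is thus
$O(n^{1-C}\sum_m(64\cdot2^{1/25}e^{-5})^m)$, and the series converges.
\end{proof}

\begin{lemma}\label{lem:few}
W.o.p., every family of at most $\log^{4/5}n$ cells lying in a disc of radius
$\log^2n$ contains at most $C\log n/\log\log n$ sites.
\end{lemma}
\begin{proof}
Put $\mu=\log^{4/5}n$ and $k=C\log n/\log\log n$. For large $n$, there are
$O(n)\cdot O(\log^4n)^\mu\le n^2$ such families. Each contains at least $k$
sites with probability at most $(e\mu/k)^k\le(\log n)^{-k/6}=n^{-C/6}$.
\end{proof}

\subsection{The sites around a connected set}

For $A\subseteq\cD_n$, let $V(A)$ be the set of sites that lie on the boundary
of an empty disc meeting $A$.

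\begin{proposition}\label{pro:around}
W.o.p., every connected set $A\subseteq\cD_n$ satisfies
$|V(A)|\le C(m(A)+\log n)$. The same bound holds for the sum of the degrees of
the sites in $A$, and for the number of triangles whose circumdisc meets $A$.
\end{proposition}

Taking $A$ to be a single site shows that the maximum degree is $O(\log n)$.

We sort the sites of $V(A)$ by their distance to $A$ and count them with a local
test at each scale, as in a Whitney decomposition. The test is a variant of the
empty sectors of Bose and Devroye \cite{BoDe}. Call a site $y$
\emph{$\ell$-exposed} if there are a segment $yy'\subseteq\cD_n$ of length
$\ell$ and a sector with the following properties: it has apex $y$, radius
$\ell/2$ and angle $\pi/3$; one of its sides lies along $yy'$; and its interior
contains no site. This depends only on the sites in $B(y,\ell/2)$. Because $yy'$
must stay in the domain, the next lemma holds uniformly, even at the border.

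\begin{lemma}\label{lem:exposed}
There is an absolute constant $\theta>0$ such that, for every $\ell>0$ and every
square $Q$ of side $\ell$, the number $Y$ of $\ell$-exposed sites in $Q$
satisfies $\e\,e^{\theta Y}\le2$.
\end{lemma}
\begin{proof}
For $y\in\cD_n$, put $h=\min\{\dist(y,\partial\cD_n),\ell\}$ and $g(y)=\ell h$.
We claim that
\begin{equation}\label{eq:strip}
\operatorname{area}\{y\in Q\cap\cD_n:g(y)\le x\}\le4x\qquad(x>0).
\end{equation}
This is clear for $x\ge\ell^2$. For smaller $x$, these points are within
$x/\ell$ of the boundary of the convex set $Q\cap\cD_n$, whose perimeter is at
most $4\ell$.

Suppose that $y$ is $\ell$-exposed. By convexity, the intersection of its sector
with $\cD_n$ contains a triangle with sides $\ell/2$ and $h/2$ meeting at angle
$\pi/3$. The area of this triangle is at least $g(y)/10$. The sector contains
one of the six radii of $B(y,\ell/2)$ whose directions are multiples of $\pi/3$.
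This radius cuts it into two parts, one of which has area at least $g(y)/20$ in
$\cD_n$. For each of the six radii and each of the two orientations, consider
the smallest sector starting at that radius with area $g(y)/20$ in $\cD_n$, if
there is one. These at most twelve sectors are deterministic, and one of them
has no site in its interior. So a site added at $y$ is exposed with probability
at most $12e^{-g(y)/20}$.

By the Mecke formula \cite[Theorem 4.1]{LP} and \eqref{eq:strip}, the expected
number of exposed sites of $Q$ with $g>x$ is at most
\[
12e^{-x/40}\int_{Q\cap\cD_n}e^{-g(y)/40}\,dy\le1920\,e^{-x/40}.
\]
The number of sites of $Q$ with $g\le x$ is Poisson with mean at most $4x$.
Taking $x=k/40$ gives $\p(Y\ge k)\le1920e^{-k/1600}+(e/10)^k$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:around}]
Fix an animal of $m$ cells, with union $U$. The number $Y_0$ of sites at
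distance less than $1$ from $U$ is Poisson with mean at most $9m$. Any other
site $y\in V(U\cap\cD_n)$ lies in a layer
\[
U_\ell=\{x\in\cD_n:\ell\le\dist(x,U)<2\ell\},\qquad\ell=1,2,4,\dots
\]
Its empty disc contains a point of $U\cap\cD_n$, and hence a segment
$yy'\subseteq\cD_n$ of length $\ell$.

A disc containing $yy'$ contains one of the two half-discs with diameter $yy'$.
Indeed, the power with respect to the given disc, minus the power with respect
to the disc of diameter $yy'$, is an affine function. It is non-positive on
$yy'$, and so on one of the two half-discs. That half-disc contains a sector of
the required shape, so $y$ is $\ell$-exposed.

For each square $Q$ of the grid $\ell\mathbb Z^2$ that meets $U_\ell$, let
$Y_{\ell,Q}$ be the number of $\ell$-exposed sites in $Q\cap U_\ell$. We have
shown that
\[
|V(U\cap\cD_n)|\le Y_0+\sum_{\ell,Q}Y_{\ell,Q}.
\]
There is a curve of length at most $3m$ through the centres of all cells of the
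animal, so $O(1+m/\ell)$ squares meet $U_\ell$. Only $O(\log n)$ layers are
non-empty. Hence the sum has $O(m+\log n)$ terms.

The variable $Y_{\ell,Q}$ depends only on sites that are within $\ell/2$ of $Q$
and whose distance to $U$ is in $[\ell/2,5\ell/2]$. Classify the pairs
$(\ell,Q)$ by $\log_2\ell$ modulo $3$ and by the parities of the two grid
coordinates of $Q$. Within each of these twelve classes, the regions of
dependence have disjoint interiors, so the variables are independent. Treat
$Y_0$ as a thirteenth class. H\"older's inequality and Lemma~\ref{lem:exposed}
give
\[
\e\exp\Big(\frac\theta{13}\,|V(U\cap\cD_n)|\Big)\le e^{C(m+\log n)}.
\]
Markov's inequality and a union bound over animals prove the first claim.

Edges incident to sites of $A$, and triangles whose circumdisc meets $A$, have
all their vertices in $V(A)$. By planarity there are at most $3|V(A)|$ of each.
\end{proof}

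\subsection{Chains of large empty discs}

\begin{lemma}\label{lem:chain}
There is a constant $\rho_0$ such that w.o.p.\ the following holds. For every
$\rho\ge\rho_0$ and every finite sequence of empty discs $B(y_j,r_j)$ with
disjoint interiors, $y_j\in\cD_n$ and $\rho\le r_j\le\diam\cD_n$,
\[
\sum_jr_j^2+\Big|\ppp\cap\bigcup_jB(y_j,5r_j)\Big|
\le C\Big(\rho^{-2}\sum_j\|y_jy_{j+1}\|+\log n\Big).
\]
\end{lemma}
\begin{proof}
It suffices to treat each of the $O(\log n)$ relevant values $\rho=2^i\rho_0$
separately. Let $x_j$ be a point of $\mathbb Z^2$ nearest to $y_j$, and let
$k_j=\lfloor r_j\rfloor-1$. For large $\rho_0$,
\[
B(y_j,k_j-1)\subset B(x_j,k_j)\subset\operatorname{int}B(y_j,r_j),\qquad
B(y_j,5r_j)\subset B(x_j,6k_j),
\]
and $\|x_jx_{j+1}\|\le2\|y_jy_{j+1}\|$. Shrinking $\cD_n$ homothetically towards
$y_j$ shows that $B(x_j,k_j)\cap\cD_n$ has area at least $\beta k_j^2$, where
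$\beta>0$ depends only on $\cD$.

Call \emph{template} any sequence of disjoint discs $B(x_j,k_j)$,
$1\le j\le J$, with lattice centres within distance $1$ of $\cD_n$, integer
radii $k_j\ge\rho-2$, and areas at least $\beta k_j^2$ in $\cD_n$. Put
$S=\sum k_j^2$ and $d=\sum\|x_jx_{j+1}\|$. Let $Y$ be the number of sites in
$\bigcup B(x_j,6k_j)$, and let $I$ indicate that all discs of the template are
empty. For a small constant $\theta>0$,
\[
\e[Ie^{\theta Y}]\le\exp\big(-\beta S+36\pi(e^\theta-1)S\big)\le e^{-2\beta S/3}.
\]
Since $\sum_{x\in\mathbb Z^2}e^{-\|x\|/\rho^2}\le C\rho^4$, summing over all
templates gives
\[
\e\sum Ie^{\theta Y+\beta S/3-d/\rho^2}
\le Cn\sum_{J\ge1}\Big(C\rho^4\sum_{k\ge\rho-2}e^{-\beta k^2/3}\Big)^J\le Cn,
\]
provided $\rho_0$ is large. By Markov's inequality, w.o.p.\ every template with
$I=1$ satisfies $\theta Y+\beta S/3\le d/\rho^2+C\log n$.
\end{proof}

\section{Cone walk on Poisson Delaunay}\label{sec:cone}

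This section is deterministic. We assume the conclusions of
Lemmas~\ref{lem:few} and~\ref{lem:chain} and of Proposition~\ref{pro:around}. We
also assume that of Lemma~\ref{lem:animal} for $s=1$ and
$W_Q=\theta\,|\ppp\cap Q''|\log(2+|\ppp\cap Q''|)$, whose hypothesis holds for a
small constant $\theta>0$. The points $z$ and $q$ are arbitrary. Let $K_i$ be
the number of sites visited in step $i$, and $N_i$ the number of accesses.

\subsection{The number of sites accessed}

The polygonal line $Z_0p_0Z_1p_1\cdots Z_\kappa$ has length $2\sum R_i\le2L$.
Put $\rho_1=5\rho_0$ and apply Lemma~\ref{lem:chain} to the large discs among
those of Lemma~\ref{lem:progress}(iv). Since no site is visited twice, we get
\begin{equation}\label{eq:big}
\sum_{i:\,R_i\ge\rho}(R_i^2+K_i)\le C\Big(\frac L{\rho^2}+\log n\Big)
\qquad(\rho\ge\rho_1).
\end{equation}
Applied to a single disc, the same lemma gives
\begin{equation}\label{eq:radius}
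R_i\le C\sqrt{\log n}.
\end{equation}

Let $A=\cD_n\cap\bigcup_iB(Z_i,4R_i+2)$. This set is connected, because its
$i$th piece is convex and contains $Z_i$ and $Z_{i+1}$. The pieces with
$R_i<\rho_1$ lie within bounded distance of the polygonal line. Every other
piece meets $O(R_i^2)$ cells. So $m(A)\le C(L+\log n)$ by \eqref{eq:big}. All
visited sites lie in $A$, and Proposition~\ref{pro:around} yields
\begin{equation}\label{eq:access}
\kappa\le\sum_iK_i\le N\le\sum_{w\in\ppp\cap A}\deg w\le C(L+\log n).
\end{equation}
Conversely, for $\rho\ge\rho_1$,
\[
L\le2\sum_iR_i\le2\rho\kappa+C(L/\rho^3+\log n).
\]
Taking $\rho$ to be a large constant gives $\kappa\ge cL-C\log n$. This proves
the first line of Theorem~\ref{thm:main}.

\begin{remark}
The other rule of \cite{BDH}, \textsc{Competitive-Path}, joins consecutive
stoppers by shortest paths. These have stretch less than $2$ \cite{Xia}, so they
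lie in $A$. Once its loops are erased, that path also has $O(L+\log n)$ edges.
\end{remark}

\subsection{The number of hops needed by a step}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By \eqref{eq:radius}, it suffices to join any two sites $x,y$ at distance
$d=O(\sqrt{\log n})$ by a path of $O(\log n/\log\log n)$ edges. We use the
Voronoi path of Dobkin, Friedman and Supowit \cite{DFS}.

Take coordinates in which $x=(0,0)$ and $y=(d,0)$. The squared distance from
$(\xi,0)$ to a site $v=(v_1,v_2)$ is $\xi^2+\|v\|^2-2\xi v_1$. List sites giving
the successive linear pieces of the concave function
$\xi\mapsto\min_v(\|v\|^2-2\xi v_1)$ on $[0,d]$. The list starts with $x$ and
ends with $y$. Consecutive sites $v,v'$ are both nearest to some point $(\xi,0)$
with $\xi>0$, so they are adjacent. Moreover, $v_1'>v_1$ and
\[
\|v'\|^2-\|v\|^2=2\xi(v'_1-v_1)>0 .
\]
Thus both $v_1$ and $\|v\|$ increase from $0$ to $d$ along the path. The pair
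$(\lfloor v_1\rfloor,\lfloor\|v\|\rfloor)$ therefore takes at most $2d+1$
values.

For a fixed value of this pair, $v_2^2=\|v\|^2-v_1^2$ lies in an interval of
length at most $4d+2$. So $v$ lies in one of two rectangles with sides $1$ and
$\sqrt{4d+2}$. The vertices of the path are thus covered by
$O((1+d)^{3/2})=O(\log^{3/4}n)$ cells meeting $B(x,d)$, and Lemma~\ref{lem:few}
applies.
\end{proof}

\subsection{The length of \textsc{Simple-Path}}

In step $i$ the path lies in the search disc and has at most $K_i$ edges. So it
has length at most $2R_iK_i$. For any $\ell\ge\rho_1$, \eqref{eq:big} and
\eqref{eq:access} give
\begin{equation}\label{eq:dyadic}
\sum_{i:\,R_i<\ell}R_iK_i\le\rho_1\sum_iK_i
+\sum_{\rho=2^j\rho_1<\ell}2\rho\cdot C\Big(\frac L{\rho^2}+\log n\Big)
\le C(L+\ell\log n).
\end{equation}
Together with \eqref{eq:radius}, this shows $\Lambda\le C(L+\log^{3/2}n)$. We
may therefore assume $L\le\log^{3/2}n$.

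Put $\ell=\sqrt{\log n}/\log\log n$. Steps with $R_i<\ell$ contribute
$O(L+\ell\log n)$, by \eqref{eq:dyadic}. In the other steps, edges shorter than
$\ell$ contribute at most $\ell\sum_{R_i\ge\ell}K_i=O(L+\ell\log n)$, by
\eqref{eq:big}. The remaining edges have length $O(\sqrt{\log n})$, so it is
enough to show that there are $O(\log n/\log\log n)$ of them.

Charge each remaining edge to its end of smaller key. This is a visited site,
and it is charged only once. It lies on the boundary of an empty disc of radius
at least $\ell/2$, and after shrinking, on one of radius exactly $\ell/2$.
Divide the charged sites into four classes, according to the coordinate
direction nearest to the direction of the centre of this disc.

Let $y$ be in the upward class. Suppose that a site $y'$ lies in the same column
of cells and is higher by an amount in $[3,\ell/4]$. Then $y'-y$ makes an angle
less than $\pi/8$ with the vertical, and less than $3\pi/8$ with the direction
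of the centre. Since $\|yy'\|<\ell\cos(3\pi/8)$, the site $y'$ is interior to
the empty disc, which is impossible. So in any piece of a column of height
$\ell/4$, only $O(1)$ cells contain sites of the upward class. The other classes
are symmetric.

A search disc with $R_i\ge\ell$ therefore has $O(R_i^2/\ell)$ cells containing
charged sites. By \eqref{eq:big}, the total number of such cells is
$O(\ell^{-1}\log n)=o(\log^{4/5}n)$. They all lie in $B(q,L+2)$, so
Lemma~\ref{lem:few} gives the required count. This completes the proof of
Theorem~\ref{thm:main}.\qed

\subsection{Algorithmic complexity}\label{sec:time}

Arrays and marks are initialised once, before any query. After each step they
are cleared in time proportional to the number of accesses. Our assumption on
the $W_Q$, applied to the cells meeting $A$, gives
\begin{equation}\label{eq:H}
H:=\sum_{w\in\ppp\cap A}\log\big(2+|\ppp\cap B(w,2)|\big)\le C(L+\log n).
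\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:time}(i)]
A Fibonacci heap has constant amortised insertion time and logarithmic amortised
deletion time \cite{FT}. So step $i$ costs $O(N_i+K_i\log(2+N_i))$. Since
$x\log(y/x)\le y$, this is $O(N_i+K_i\log K_i)$.

The sites visited in step $i$ lie in $m_i\le C(1+R_i)^2$ cells. If $K_{i,Q}$ of
them lie in the cell $Q$, then convexity of $x\log x$ gives
\[
K_i\log K_i\le K_i\log m_i+\sum_QK_{i,Q}\log K_{i,Q}.
\]
Summed over $i$, the last term is at most $H$. For the first term, apply
\eqref{eq:big} to the $O(\log\log n)$ values $\rho=2^j\rho_1$ below the bound
\eqref{eq:radius}:
\[
\sum_iK_i\log m_i\le C\sum_iK_i+C\sum_\rho\Big(\frac L{\rho^2}+\log n\Big)
\le C(L+\log n\log\log n).\qedhere
\]
\end{proof}

For (ii), we use buckets in the manner of Dial \cite{Dial}, and do not sort
candidates of key greater than $1$. During a step, let $r^*$ be the smallest key
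among $q$ and the sites of the cone read so far. When a site $y\ne z$ outside
the cone is first read, it is put in bucket $\lceil r(y)\rceil$ if $r(y)<r^*$.
Bucket $1$ is a Fibonacci heap, and the other buckets are unordered lists. After
visiting $z$, we proceed in rounds.
\begin{itemize}
\item In round $1$, while the minimum of the heap has key less than $r^*$,
remove it and visit it.
\item In round $b\ge2$, remove sites from bucket $b$ until it is empty. Visit
those whose key is less than $r^*$ at the time of removal.
\item Stop after the first round $b$ that ends with $r^*\le b$, and return the
point attaining $r^*$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:time}(ii)]
Consider step $i$. We always have $r^*\ge R_i$. By Lemma~\ref{lem:descend} and
induction on the key, each site $y$ with $0<r(y)<R_i$ is visited by the end of
round $\lceil r(y)\rceil$. In particular, nothing is inserted in a bucket whose
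round is over. By the same lemma, the stopper is known by the end of round
$\lceil R_i\rceil$. So the step ends after that round, with the correct answer.

If $R_i\le1$, the sites are visited in order of their keys, as in the original
algorithm. By Lemma~\ref{lem:progress}(ii), a site is visited in at most one
such step. If $R_i>1$, a visited site $w$ has key at most
$\min\{R_i+1,L_i/2\}$, so it lies in $A$. By Lemma~\ref{lem:progress}(iii), the
interval $[L_{i+1},L_i]$ then meets $[\|wq\|,\|wq\|+2]$. The intervals of these
steps have disjoint interiors and length more than $6/5$, so this happens for at
most three of them. Every site is thus visited at most four times.

By \eqref{eq:access}, the accesses and insertions cost $O(L+\log n)$ in total.
There are at most $\sum\lceil R_i\rceil\le L+\kappa$ rounds. When $w$ is removed
from the heap, all sites in the heap lie in $B(w,2)$, so these removals cost
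$O(H)$. Finally, \textsc{Simple-Path} is recovered by scanning the lists of its
vertices for the neighbour of smallest key, at cost $O(L+\log n)$.

In both implementations, $T$ is always bounded by a polynomial in $n$, and
$T\ge\kappa$. The claim on the expectation follows from (i), (ii) and the lower
bound on $\kappa$.
\end{proof}

\section{Greedy and visibility walks}\label{sec:other}

We follow the strategy of Devillers and Hemsley \cite{DH}: a walk makes definite
progress in a good cell, and most cells of an animal are good. For visibility
walks, progress is measured by the power of $q$, whose monotonicity is classical
\cite{Ed}. Proposition~\ref{pro:around} then accounts for all remaining moves,
including those along the border.

\subsection{The progress in a good cell}

An $s$-cell $Q$ is a \emph{border} cell if $Q''\not\subseteq\cD_n$. Any other
$s$-cell is \emph{good} if the following two conditions hold, and \emph{bad}
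otherwise.
\begin{enumerate}
\item[(G1)] No disc of radius $s/100$ contained in $Q''$ is empty.
\item[(G2)] Among the sites in $Q''$, distinct sites are at distance at least
$\delta$, the lines through distinct pairs make an angle at least $\delta$, and
the circumcentres of distinct triples are at distance at least $\delta$.
\end{enumerate}
Condition (G1) holds if each of the $10^6$ subsquares of $Q''$ of side $s/200$
contains a site, so its probability tends to $1$ as $s\to\infty$. For fixed $s$,
the probability of (G2) tends to $1$ as $\delta\to0$. Fix $s$ and $\delta$ so
that an $s$-cell is bad with probability at most $e^{-250}$. Apply
Lemma~\ref{lem:animal} with $W_Q$ equal to $10$ for bad cells and $0$ otherwise.
W.o.p., every animal of size $m$ has at most $m/2+C\log n$ bad cells.

A convex subset of a disc of radius $\rho$ has perimeter at most $2\pi\rho$. So
only $O(\rho+1)$ border cells meet $B(q,\rho)$. Hence, for any curve
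$\gamma\subseteq\cD_n\cap B(q,\rho)$,
\begin{equation}\label{eq:good}
\gamma\text{ meets }O(\rho+1)\text{ good cells}
\quad\Longrightarrow\quad m(\gamma)=O(\rho+\log n).
\end{equation}

Let adjacent triangles $\tau,\tau'$ have circumcentres $o,o'$. The difference of
the powers with respect to their circumcircles is an affine function. It
vanishes on the line of the common edge $e$, and is positive at the third vertex
of $\tau'$. So when a visibility walk moves from $\tau$ to $\tau'$, the power of
$q$ decreases by
\begin{equation}\label{eq:power}
2\|oo'\|\dist(q,\text{line of }e)>0.
\end{equation}
Thus no triangle is repeated, and $t(\cdot,q)$, the square root of the positive
part of the power, never increases. By the \emph{potential} we mean the distance
to $q$ for a monotone walk, and $t(\cdot,q)$ for a visibility walk.

\begin{lemma}\label{lem:goodcell}
There are constants $d_0,\delta_0>0$ with the following property. Let $Q$ be a
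good cell whose centre is at distance $d\ge d_0$ from $q$. Suppose that an edge
of a monotone walk, or a triangle of a visibility walk, meets $Q$. Suppose also
that the last vertex or triangle of the walk is not contained in $Q'$. Then some
move inside $Q'$ decreases the potential by at least $\delta_0$, from a value at
most $2d$.
\end{lemma}
\begin{proof}
By (G1), an empty disc meeting $Q'$ has radius less than $s/100$. So edges and
triangles meeting $Q'$ have diameter less than $s/50$. The walk therefore has
two consecutive edges, or three consecutive triangles, inside $Q'$. In either
case it follows or crosses two distinct edges there. Let $u$ be the unit vector
from $q$ towards the centre of $Q$, and put $\delta'=\sin(\delta/2)$. The two
edges make an angle at least $\delta$, by (G2).

For a monotone walk, one of the two edges, $vv'$, has
$|(v-v')\cdot u|\ge\delta\delta'$. For large $d_0$,
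\[
\|vq\|^2-\|v'q\|^2=2\Big|(v-v')\cdot\Big(\frac{v+v'}2-q\Big)\Big|
\ge2\delta\delta'd-O(s^2)\ge\delta\delta'd .
\]
For a visibility walk, one of the two edges has a unit normal $\nu$ with
$|\nu\cdot u|\ge\delta'$. Its line is at distance at least $\delta'd-3s$ from
$q$, so \eqref{eq:power} is at least $\delta\delta'd$ for large $d_0$. In both
cases the potentials involved lie in $(0,2d]$, and their squares differ by at
least $\delta\delta'd$. We may take $\delta_0=\delta\delta'/4$.
\end{proof}

The hypotheses on $d$ and on the end of the walk exclude only $O(1)$ cells. Each
move lies in $Q'$ for only $O(1)$ cells $Q$.

\subsection{Proof of Theorem~\ref{thm:other}}

A monotone walk from $z$ is a curve $\gamma\subseteq\cD_n\cap B(q,\rho)$, where
$\rho=\|zq\|$. Its potential decreases by at most $\rho$ in total. By
Lemma~\ref{lem:goodcell}, it meets $O(\rho+1)$ good cells. Now \eqref{eq:good}
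and Proposition~\ref{pro:around} give (i).

For (ii), put $\rho=\min\{t(\tau,q),\diam\cD_n\}$. Let $\gamma_0$ be a curve
that passes through all triangles of the walk and stays in their union. It need
not stay in $B(q,\rho)$, so we replace it by its image $\gamma$ under the
nearest-point projection onto $B(q,\rho)$. By convexity,
$\gamma\subseteq\cD_n$.

We claim that $\gamma$ meets the circumdisc of every triangle $\tau'$ of the
walk. Take $p\in\gamma_0\cap\tau'$. If $\|pq\|\le\rho$, then $p\in\gamma$.
Otherwise $\rho=t(\tau,q)\ge t(\tau',q)$. If $q$ is in the circumdisc, then so
is the whole segment $qp$. If not, the ray from $q$ through $p$ meets the
circumdisc between distances $x_1\le x_2$, where
$x_1x_2=t(\tau',q)^2\le\rho^2$. Then $x_1\le\rho<\|pq\|\le x_2$. In both cases
the projection of $p$ lies in the circumdisc, as claimed.

Only $O(\rho+1)$ of the $s$-cells meet $\partial B(q,\rho)$. Any other good cell
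met by $\gamma$ lies in the interior of $B(q,\rho)$, so it is met by $\gamma_0$.
The moves that Lemma~\ref{lem:goodcell} provides for these cells start from
potentials at most $2\rho$. Hence there are $O(\rho+1)$ such cells. By
\eqref{eq:good}, $m(\gamma)=O(\rho+\log n)$. Proposition~\ref{pro:around} bounds
the number of triangles whose circumdisc meets $\gamma$, and (ii) follows.\qed

\section{Lower bounds}\label{sec:lower}

Each part of Theorem~\ref{thm:lower} comes from a pattern that occurs somewhere
in the sample. Let $\Omega$ be a convex region of diameter at most $\log n$ and
area at most $\frac14\log n$. Suppose it contains $J$ disjoint discs of radius
$\eta$, where $(\pi\eta^2)^J\ge n^{-1/4}$. The probability that each of these
discs contains exactly one site, and that $\Omega$ contains no other site, is at
least $n^{-1/2}$.

The domain contains at least $cn/\log^2n$ disjoint translates of $\Omega$. So
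the pattern occurs in one of them with probability at least $1-\exp(-n^{1/3})$,
even after passing to $\bX_n$. In each construction below, the conditions on
$\Omega$, $J$ and $\eta$ hold once the constant $c$ is small enough.

\subsection{The number of steps: proof of Theorem~\ref{thm:lower}(i)}

Put $\eps=1/(4\lambda)$, $k=\lfloor c\log n\rfloor$ and $\eta=\eps/100$. Take
sites $a_j$ and $b_j$, $0\le j\le k$, within $\eta$ of the points
\[
(j\eps,0)\qquad\text{and}\qquad\big((j+\tfrac12)\eps,\tfrac{\sqrt3}2\eps\big).
\]
Let $\Omega=[-2\eps,(k+3)\eps]\times[-2\eps,3\eps]$, $z=a_0$ and
$q=((k+1)\eps,0)$.

In a step from $a_j$ with $j<k$, the site $a_{j+1}$ is in the cone and has key
less than $0.6\eps$. The point $q$ and all other sites except $a_j$ have larger
keys. So $a_{j+1}$ is the stopper, and it is adjacent to $a_j$. Thus
$\kappa\ge k$, and $a_0,\dots,a_k$ is a monotone walk.

The $2k$ nearly equilateral triangles between the two rows have empty
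circumdiscs. Listed from left to right, they form a visibility walk towards $q$.
If $\tau$ is the first of them, then $\|zq\|$ and $t(\tau,q)$ are both at most
$(k+2)/(4\lambda)$. The claim follows after decreasing $c$.\qed

\subsection{The number of hops: proof of Theorem~\ref{thm:lower}(ii)}

Put $h=\lfloor c\log n/\log\log n\rfloor$, $\eta=1/(100h^2)$ and
$\Omega=B(0,8)$. Consider the three rays from the origin with directions $0$ and
$\pm2\pi/3$. For $1\le j\le h$, take three sites of \emph{level} $j$, within
$\eta$ of the points of the rays at distance $j/h$ from the origin. Take also a
site $z$ of level $0$ within $\eta$ of the origin, and a site $q$, without a
level, within $\eta$ of $7(\cos\frac\pi3,\sin\frac\pi3)$.

For a point $p$, let $\sigma$ be its largest scalar product with the three unit
directions. Then $\|p\|/2\le\sigma\le\|p\|$. The least squared distance from $p$
to a site of level $j$ is
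\[
\|p\|^2-\sigma^2+(\sigma-j/h)^2,
\]
up to an error of at most $\eta(4\sigma+3)$. Suppose that a site of level $j<h$
is nearest to $p$. Comparison with level $j+1$ gives
\[
h\sigma\le j+\tfrac12+(4\sigma+3)/100 .
\]
This implies first $\sigma\le1.1$, and then $h\sigma<j+1$. In particular
$\|p\|<2$, so no site without a level is nearest to $p$. If a site of level
$j'\ge1$ is also nearest to $p$, comparison with level $j'-1$ gives
$h\sigma>j'-1$. Hence $j'\le j+1$.

So every neighbour of a site of level $j<h$ has a level, and it is at most
$j+1$. Every site without a level is therefore more than $h$ hops from $z$. This
applies to $q$. It also applies to the first stopper of the walk from $z$ to
$q$, because no site with a level lies in the cone.\qed

\subsection{The length of \textsc{Simple-Path}: proof of
Theorem~\ref{thm:lower}(iii)}

An inversion centred at $z$ turns the growing discs into half-planes, and turns
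the predecessor rule into a greedy rule. We build a zigzag for this rule, in the
spirit of the example of Bose and Morin for greedy routing \cite{BoMo}.

Put $k=\lfloor c\log n/\log\log n\rfloor$, $\eps=1/(10k)$ and
$w=c\sqrt{\log n}$. Let $P$ consist of $p_*=(-\frac32,0)$, $g_\pm=(-3,\pm2)$ and
\[
v_j=\big(j\eps,(-1)^j\big),\qquad
b_j=\big((j+\tfrac12)\eps,(-1)^j(1+\tfrac14\eps^2)\big)\qquad(0\le j\le k).
\]
Let $O=(-2,0)$ and $\iota(p)=w(p-O)/\|p-O\|^2$. The pattern consists of the
sites $z=(0,0)$ and $\iota(p)$, $p\in P$, in the region $\Omega=B(z,5w)$. The
query is $q=(3w,0)$. We first treat the pattern without perturbation.

\paragraph{The keys.}
If $p$ has abscissa $x>-2$, then $\iota(p)$ has key $w/(2x+4)$. The sites
$\iota(g_\pm)$ have infinite key, and the sites outside $\Omega$ have key at
least $5w/2$. The $\iota(v_j)$ and $\iota(b_j)$ are outside the cone, because
$1/2.2>\tan\frac\pi8$. So the first stopper is $\iota(p_*)$, which has key $w$.
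Among the sites of the pattern, a smaller key means a larger abscissa in $P$.

\paragraph{Edges that are present.}
Consider
\[
G(x,y)=x^2+y^2-1-\tfrac32\eps x-\tfrac14\eps^2(y-1).
\]
Extending the definitions of $v_i$ and $b_i$ to all integers $i$, we have
\[
\frac{G(v_i)}{\eps^2}=\begin{cases}i(i-\frac32)&i\text{ even},\\
(i-1)(i-\frac12)&i\text{ odd},\end{cases}\qquad
\frac{G(b_i)}{\eps^2}=\begin{cases}i(i-\frac12)&i\text{ even},\\
i(i-\frac12)+\frac12+\frac18\eps^2&i\text{ odd}.\end{cases}
\]
So $G$ vanishes at $v_0,b_0,v_1$ and is positive at all other $v_i$ and $b_i$.
Apply the glide reflection $(x,y)\mapsto(x+\eps,-y)$ repeatedly. For each $j<k$
we obtain a disc through $v_j,b_j,v_{j+1}$, close to $B((j\eps,0),1)$, that
contains no other point of $P$.

The disc with diameter $p_*v_1$ also contains no other point of $P$, since
$(p-p_*)\cdot(p-v_1)>0$ for each such point $p$. All these discs are at distance
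more than $2/5$ from $O$. Their images under $\iota$ are therefore empty discs
inside $\Omega$. Hence $\iota(p_*)\iota(v_1)$ and the $\iota(v_j)\iota(v_{j+1})$
are Delaunay edges.

\paragraph{Edges that are absent.}
If $\iota(p)$ is adjacent to $z$, inverting an empty disc through both shows
that $p$ is on the boundary of the convex hull of $P$. But $p_*$ is interior to
the hull of $g_+,g_-,v_0,v_1$. For $j\ge1$, the point $v_j$ is interior to the
triangle formed by $b_j$, $v_{j-1}$ and whichever of $g_\pm$ is on the same side
of the horizontal axis as $v_j$. So none of these sites is adjacent to $z$.

Similarly, if $\iota(p)$ and $\iota(p')$ are adjacent, then $pp'$ is a Delaunay
edge of $P$. It cannot cross the Delaunay edges $b_jv_{j+1}$ and $v_0v_1$ of
$P$. Any segment from $v_j$ to a point of $P$ of abscissa greater than
$(j+1)\eps$ crosses $b_jv_{j+1}$, as one sees by comparing heights at the
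abscissae $(j+\frac12)\eps$ and $(j+1)\eps$. Any segment from $p_*$ to a point
of $P$ of abscissa greater than $\eps$ crosses $v_0v_1$, since its height lies
in $(-1,1)$ at the abscissae $0$ and $\eps$.

\paragraph{The path.}
It follows that the predecessor of $\iota(p_*)$ is $\iota(v_1)$, and that the
predecessor of $\iota(v_j)$ is $\iota(v_{j+1})$ for $1\le j<k$. Each of these
last $k-1$ edges has length
\[
\frac{w\,\|v_jv_{j+1}\|}{\|Ov_j\|\,\|Ov_{j+1}\|}\ge\frac w3 .
\]
Hence $\Lambda\ge(k-1)w/3$, while $\|zq\|\le4w$.

\paragraph{Perturbation.}
Now move every site of the pattern by at most $\eta$. Invert about the new
position of $z$, and rotate so that $q$ is on the axis. This moves the points of
$P$ by $O(\eta)$. The comparisons of abscissae, and the in-circle and
orientation conditions used above, are strict sign conditions on fixed integer
polynomials in the coordinates of $P$. These coordinates are bounded multiples
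of $1/(400k^2)$, so the conditions hold with margin $k^{-O(1)}$. The remaining
inequalities have a constant relative margin. The whole argument therefore
survives with $\eta=k^{-C}$, for a large absolute constant $C$. Since
$k\log k\le c\log n$, the pattern is likely enough when $c$ is small. This
proves (iii).\qed

\end{document}
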